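# The sharp universal critical value for the distance correlation test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Székely, Rizzo and Bakirov gave a very conservative universal critical value for the distance covariance test. We find the smallest universal critical value for the bias-corrected distance correlation, at every level α ≤ 1/2 and under a condition weaker than finite first moments. In particular, the chi-square test of Shen, Panda and Vogelstein is asymptotically valid for all α ≤ α\* ≈ 0.0538, and α\* is optimal. The main step is an exact tail bound: among centred Gaussian quadratic forms of given variance, the extremal ones have equal eigenvalues.

## 1. Known and new results

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R^q$. A primed variable is an independent copy. The variables $Z,Z_1,Z_2,\dots$ are independent standard normal, and $\chi^2_{m,1-\alpha}$ is the $(1-\alpha)$-quantile of $\chi^2_m$.

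### Known results

Székely, Rizzo and Bakirov [1] define distance covariance through characteristic functions:
$$\mathcal V^2(X,Y)=\iint\frac{|f_{X,Y}(t,s)-f_X(t)f_Y(s)|^2}{\kappa_p\kappa_q|t|^{p+1}|s|^{q+1}}\,dt\,ds,\qquad \kappa_p=\frac{\pi^{(p+1)/2}}{\Gamma((p+1)/2)} .$$
Write $\mathcal V(X)=\mathcal V(X,X)$. Let $\mathcal V_n$ be the empirical version, and $S_2$ the product of the two mean interpoint distances.

Their main testing result (Theorems 5 and 6, with Corollary 2) assumes finite first moments. It states that the test $n\mathcal V_n^2/S_2>\chi^2_{1,1-\alpha}$ is consistent, and has asymptotic level at most $\alpha$ when $\alpha\le0.215$. It rests on the Székely–Bakirov tail bound [2] for positive Gaussian quadratic forms of given *mean*. Berschneider and Böttcher [3] refine that bound using the largest eigenvalue.

The null limit is a multiple of $\sum w_jZ_j^2$, where $w_j\ge0$ and $\sum w_j^2=1$. In the limit, the test of [1] rejects when
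$$\sum w_j(Z_j^2-1)>(\chi^2_{1,1-\alpha}-1)\,\Lambda,\qquad \Lambda=\sum w_j=\frac{\mathbb E|X-X'|\;\mathbb E|Y-Y'|}{\mathcal V(X)\mathcal V(Y)}\ge1. \tag{1}$$
The factor $\Lambda$ is about 3.17 for normal scalars, and is unbounded as the dimensions grow.

Shen, Panda and Vogelstein [4] proposed a test that drops this factor. It uses the bias-corrected statistic of [5]. For symmetric arrays with zero diagonal, with dots denoting sums, put
$$\langle a,b\rangle_n=\frac1{n(n-3)}\Big[\sum_{i\ne j}a_{ij}b_{ij}-\frac2{n-2}\sum_ia_{i\cdot}b_{i\cdot}+\frac{a_{\cdot\cdot}b_{\cdot\cdot}}{(n-1)(n-2)}\Big]. \tag{2}$$
Let $\Omega_n(X,Y)$ be this form applied to $|X_i-X_j|$ and $|Y_i-Y_j|$. Set
$$\mathcal R_n^*=\Omega_n(X,Y)\big/\sqrt{\Omega_n(X,X)\Omega_n(Y,Y)},$$
or $0$ if the denominator vanishes. The *chi-square test* rejects when $n\mathcal R_n^*>\chi^2_{1,1-\alpha}-1$.

In [4], validity is obtained for an unspecified, sufficiently small $\alpha$, and at $\alpha=0.05$ when the nonzero $w_j$ are equal. Validity at $0.05$ in general is reported as an empirical finding. Hallman [6] compares quadratic forms of equal variance beyond a threshold whose location he conjectures. His conjectured bound would cover only $\alpha\lesssim0.0196$ here.

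### New results

Assume that $X$ and $Y$ are nonconstant and that
$$\mathbb E\min(|X|,|X'|)^2<\infty,\qquad \mathbb E\min(|Y|,|Y'|)^2<\infty. \tag{3}$$
Finite first moments imply (3), since $\min(|X|,|X'|)^2\le|X||X'|$. Condition (3) also allows tails $1/(t\log t)$, for which the mean is infinite. Janson [7] used such minima to study the population quantity.

Let $k(x,x')=|x|+|x'|-|x-x'|$. This kernel is positive semidefinite, and $0\le k\le2\min(|x|,|x'|)$. Let $\Pi$ denote double centring, the orthogonal projection in $L^2$ onto kernels with mean zero in each argument. Put $a=\Pi k$ under the law of $X$, and define $b$ likewise for $Y$. Finally, put
$$M(c)=\sup_{m\ge1}\mathbb P(\chi^2_m>m+c\sqrt m),\qquad c_\alpha=\sup_{m\ge1}\frac{\chi^2_{m,1-\alpha}-m}{\sqrt m},$$
where $m$ runs over the integers.

**Theorem 1.** Under (3) the following hold.

1. **Level.** If $X$ and $Y$ are independent, then $\lim_n\mathbb P(n\mathcal R_n^*>c)\le M(c)$ for every $c\ge0$. Hence the test $n\mathcal R_n^*>c_\alpha$ has asymptotic level at most $\alpha$ for every $0<\alpha\le1/2$.
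2. **Sharpness.** For every fixed $p,q\ge1$, the supremum of this limit over independent $X,Y$ is $M(c)$. So $c_\alpha$ cannot be lowered.
3. **The chi-square test.** The equation $\mathbb P(\chi_1^2>1+c)=e^{-1-c/\sqrt2}$ has a unique root $c_*>\sqrt2$. Let $\alpha_*\approx0.0538$ be the common value. Then $c_\alpha=\chi^2_{1,1-\alpha}-1$ for all $\alpha\le\alpha_*$, and $\alpha_*$ is the largest number with this property.
4. **Uniformity in dimension.** Let $\mathcal P$ be a family of null laws, in arbitrary dimensions, over which $a(X,X')^2/\mathcal V^2(X)$ and $b(Y,Y')^2/\mathcal V^2(Y)$ are uniformly integrable. Then $\limsup_n\sup_{\mathcal P}\mathbb P(n\mathcal R_n^*>c)\le M(c)$ for $c\ge0$.
5. **Consistency.** If $X$ and $Y$ are dependent, then $n\mathcal R_n^*\to\infty$ in probability.

At the levels $0.05$ and $0.01$, the factor $\Lambda$ in (1) is thus removed entirely. Above $\alpha_*$ the chi-square value needs correcting: numerically $c_{0.1}\approx1.896$, rather than $1.706$. Proposition 6 shows that moments of all orders below 1 cannot replace (3).

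Like Theorem 6 of [1], these are asymptotic statements about fixed critical values. We do not claim more power than permutation tests or data-dependent calibrations such as those in [8].

Theorem 1 rests on the following inequality. Let $\mathcal S$ be the set of laws of
$$S=\sigma Z+\sum_j\frac{\lambda_j}2(Z_j^2-1),\qquad \lambda_j\in\mathbb R,\quad \sigma^2+\frac12\sum_j\lambda_j^2=1 .$$
Let $\mathcal S_+$ be the subset with all $\lambda_j\ge0$. Put $C_m=(\chi_m^2-m)/\sqrt{2m}$ and $C_\infty=Z$.

**Theorem 2.**

(a) For $x\ge1$,
$$\max_{\mathcal S}\mathbb P(S>x)=\max_{\mathcal S_+}\mathbb P(S>x)=\max_{1\le m\le\infty}\mathbb P(C_m>x).$$
For $x>1$ it suffices to take $m\le\max\{1,\,8x^2/(x^2-1)^2\}$.

(b) For $0\le x\le1$,
$$\max_{\mathcal S_+}\mathbb P(S>x)=\mathbb P(Z>x),\qquad \max_{\mathcal S}\mathbb P(S>x)=\max_{1\le m\le\infty}\mathbb P(-C_m>x).$$

We follow [2, 6] in expressing derivatives in the weights through convolutions with exponential laws. The additional ingredients are Kwaśnicki's bell-shape theorem [9], which leaves at most two distinct weights, and a second-variation estimate that excludes two.

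## 2. Tools

**Compactness.** The sets $\mathcal S$ and $\mathcal S_+$ are weakly compact. To see this, order the weights so that $|\lambda_j|\le\sqrt{2/j}$, and pass to a subsequence along which each weight converges. The cumulants $\frac12(r-1)!\sum_j\lambda_j^r$, $r\ge3$, then converge. By the method of moments the laws converge, and any lost variance goes into $\sigma^2$.

All these laws are atomless, so $\mathbb P(S>x)$ is jointly continuous in the law and in $x$. Every maximum in Theorem 2 is therefore attained and continuous in $x$.

**Exponential convolution.** Let $D=d/dz$. For $t\in\mathbb R$ put $J_t\varphi(z)=\mathbb E\varphi(z-t\mathcal E)$, with $\mathcal E$ standard exponential. These operators commute, and
$$(1+tD)J_t=1,\qquad J_u-J_v=(v-u)DJ_uJ_v,\qquad \partial_tJ_t=-DJ_t^2. \tag{4}$$

Let $\mathcal B$ be the class of functions $J_{t_1}\cdots J_{t_j}f$, $j\ge0$, where $f$ is the density of $S+\varepsilon Z'$ with $S\in\mathcal S$ and $\varepsilon>0$. They are analytic, and all their derivatives are bounded and vanish at $\pm\infty$.

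We use the following result [9, Corollary 1.2].

> Suppose that a smooth infinitely divisible density $\varphi$ has a Lévy density $\nu$ such that $z\nu(z)$ and $z\nu(-z)$ are completely monotone on $(0,\infty)$. Then $\varphi^{(r)}$ changes sign exactly $r$ times, for every $r\ge0$.

It applies to $\mathcal B$, where $z\nu(\pm z)$ are sums of decaying exponentials with positive coefficients.

**Lemma 3.** Let $\varphi\in\mathcal B$, $r\ge0$ and $x\in\mathbb R$. The smooth function $\eta(t)=J_t\varphi^{(r)}(x)$ tends to $0$ at $\pm\infty$. It takes each value at most twice, counted with multiplicity.

*Proof.* Smoothness and the limits follow by dominated convergence.

No derivative of a function $G\in\mathcal B$ has a multiple zero. Otherwise some $G^{(l)}$ has a zero of order exactly two, in addition to its $l$ sign changes. These $l+1$ zeros cut $\mathbb R$ into $l+2$ intervals, and $G^{(l+1)}$ changes sign in each. This contradicts the quoted result.

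Now let $G=J_{t_1}J_{t_2}J_{t_3}\varphi$. By (4), the divided differences of $\eta$, with repeated nodes allowed, are
$$\eta[t_1,t_2]=-G^{(r+1)}(x)-t_3G^{(r+2)}(x),\qquad \eta[t_1,t_2,t_3]=G^{(r+2)}(x).$$
They cannot both vanish. ∎

**Two gamma variables.** Let $G_\beta,G_\gamma$ be independent standard gamma variables, let $N=\beta+\gamma$, and let $u,v>0$. The density of $uG_\beta+vG_\gamma$ at $y>0$ is
$$\frac{y^{N-1}}{\Gamma(N)u^\beta v^\gamma}\,\mathbb Ee^{-y\theta},\qquad \theta=\frac Bu+\frac{1-B}v,\quad B\sim\mathrm{Beta}(\beta,\gamma). \tag{5}$$

## 3. Proof of Theorem 2

By continuity we may assume $x>0$ and $x\ne1$. Fix either family, $\mathcal S$ or $\mathcal S_+$.

### Step 1. Maximisers of a smoothed problem

Let $S_\varepsilon$ maximise $F=\mathbb P(S+\varepsilon Z'>x)$ over the family. Let $f$ be the density of $S_\varepsilon+\varepsilon Z'$, and put $h(t)=-J_tf'(x)$.

A component of weight $\lambda_j\ne0$ has variance $w=\lambda_j^2/2$. Regard $\sigma Z$ as a component of weight $0$ and variance $w=\sigma^2$. For a component of weight $t$, differentiating the Fourier transform gives
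$$\partial_wf=\tfrac12D^2J_tf,\qquad \partial_wF=\tfrac12h(t). \tag{6}$$
Differentiating it in the frequency variable gives
$$zf(z)=-(\sigma^2+\varepsilon^2)f'(z)-\tfrac12\sum_j\lambda_j^2J_{\lambda_j}f'(z). \tag{7}$$

Call a weight *active* if its component has positive variance. Variance can be moved out of any active component. By (6), $h$ therefore has a common value $\ell$ at all active weights, and $h(0)\le\ell$. By (7), $0<xf(x)\le(1+\varepsilon^2)\ell$, so $\ell>0$.

By Lemma 3 there are at most two active values. If there is one, $S_\varepsilon$ is $Z$ or $\pm C_m$.

Suppose there are two. They are simple roots of $h-\ell$, with $h>\ell$ between them and $h<\ell$ outside. Since $h(0)\le\ell$, we can name them $u,v$ so that $0\le u/v<1$. Then
$$vh'(u)>0>vh'(v). \tag{8}$$

*The value $u$ is not zero.* If it were, move variance $t^2/2$ from the Gaussian component to a new component of weight $t$. Write $f_t$ for the new density. By (4) and (6), $dF/dt=\frac12t^2J_tf_t''(x)$. So $F$ changes by
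$$\tfrac16f''(x)t^3+o(t^3). \tag{9}$$
Since $f''(x)=h'(0)$, this is positive for small $t$ with the sign of $v$, a contradiction.

*The value $u$ is not repeated.* Take any two components with nonzero weights $t_1,t_2$, and move variance $s$ from the second to the first. Then $dt_1/ds=1/t_1$, $dt_2/ds=-1/t_2$, and
$$\frac{dF}{ds}=-\tfrac12(t_2-t_1)J_{t_1}J_{t_2}f''(x). \tag{10}$$
If $t_1=t_2=t$, maximality gives
$$0\ge\frac{d^2F}{ds^2}=\frac{J_t^2f''(x)}t=\frac{h'(t)}t. \tag{11}$$
By (8), this fails for $t=u$.

Thus a maximiser with two active values has $\sigma=0$, one weight $u$, and $m\ge1$ weights $v$, where $0<u/v<1$.

### Step 2. Conditions at a two-valued maximiser

Put $g=J_uJ_vf$. By (10), $g''(x)=0$. Define
$$T=g'''(x),\quad U=J_ug'''(x),\quad V=J_vg'''(x),\quad W=J_uJ_vg'''(x),\quad W_0=J_u^2g'''(x).$$
Let $\xi(t)=-J_tg''(x)$. By (4), $\xi(t)=tJ_tg'''(x)$, $\xi'(u)=W_0$, and
$$W=\frac{\xi(v)-\xi(u)}{v-u}=\frac{vV-uU}{v-u}. \tag{12}$$
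Also set
$$L=U+V-W=\frac{vU-uV}{v-u}.$$

We claim that
$$g''(x)=0,\qquad U,V\ge0,\qquad W>0\Rightarrow W_0\ge0,\qquad 3L\le T. \tag{13}$$

First, $h'(u)=(1+vD)J_ug''(x)=(v-u)U$, and similarly $h'(v)=(u-v)V$. So $U,V>0$ by (8).

Next, suppose $W>0$. Then $\xi(u)$ and $\xi(v)$ have the same sign, and $|\xi(v)|>|\xi(u)|>0$. Since $\xi$ vanishes at infinity, it takes the value $\xi(u)$ again beyond $v$. If $\xi'(u)\le0$, it takes that value a third time, either by multiplicity at $u$ or between $u$ and $v$. Lemma 3 excludes this.

Finally, along the transfer (10) with $(t_1,t_2)=(u,v)$, equations (4) and (6) give
$$\frac{dg}{ds}=\Big[-\frac{DJ_u}u+\frac{DJ_v}v+\frac12D^2(J_u-J_v)\Big]g .$$
Since $J_ug^{(4)}(x)=(T-U)/u$, and likewise for $v$,
$$\frac{d}{ds}g''(x)=\frac{T-3U}{2u}-\frac{T-3V}{2v}.$$
Differentiating (10) therefore yields
$$0\ge\frac{d^2F}{ds^2}=\frac{(v-u)^2}{4uv}(3L-T).$$
This proves (13).

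### Step 3. Removing the smoothing

Along a sequence $\varepsilon\to0$, $S_\varepsilon$ converges weakly to some $S_0$. This limit maximises $\mathbb P(S>x)$.

If $S_0=Z$, then $x<1$. Indeed, (9) also holds at $Z$ with $\varepsilon=0$, and the normal density has positive second derivative at $x>1$. This case agrees with the theorem.

Otherwise, pass to a subsequence on which $S_\varepsilon$ has $\sigma=0$, a fixed number $m$ of weights $v_\varepsilon\to v\ne0$, and one further weight $u_\varepsilon\to u$, possibly zero. Here $0\le u/v\le1$. The support of $S_0$ is a half-line. The point $x$ is interior to it, because $0<\mathbb P(S_0>x)<1$.

All densities used below converge near $x$ with all their derivatives. Indeed, (5) is smooth in $(y,u,v)$, and negative weights are handled by reflection. The remaining summands are $\varepsilon Z'$ and, if $u=0$, the $u_\varepsilon$-component. Their densities concentrate at $0$, and all their derivatives tend to zero uniformly away from $0$. Convolution with such densities preserves smooth convergence near $x$, as one sees by splitting the other factor with a smooth cutoff around $x$.

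From now on, $f$ is the density of $S_0$.

Suppose that $u\in\{0,v\}$. Then $S_0=\pm C_d$ with $d=2/v^2$. The inequality $h(v_\varepsilon)\ge h(0)$ gives $vJ_vf''(x)\ge0$ in the limit. If $d\ge2$, then (10) or (11), applied to two weights tending to $v$, gives $J_v^2f''(x)/v\le0$.

The density $J_v^jf(z)$ is proportional to $(1+vz)^{v^{-2}+j-1}e^{-z/v}$. Hence
$$\frac{J_vf''(x)}{J_vf(x)}=\frac{x^2-1}{(1+vx)^2},\qquad \frac{J_v^2f''(x)}{J_v^2f(x)}=\frac{x^2-2vx-1}{(1+vx)^2}.$$
So $v$ has the sign of $x-1$. If $x>1$ and $d\ge2$, then $v\ge(x^2-1)/(2x)$, that is, $d\le8x^2/(x^2-1)^2$.

These are the conclusions of Theorem 2. It remains to exclude $0<u/v<1$.

### Step 4. Two distinct weights are impossible

Suppose $0<u/v<1$. Conditions (12) and (13) pass to the limit. We show that $T<3L$, which contradicts (13).

Put $\beta=3/2$, $\gamma=1+m/2$, $N=\beta+\gamma$, $\mu=(u+mv)/2$ and $y=x+\mu$. Then $g$ is the density of $uG_\beta+vG_\gamma-\mu$, so
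$$(z+\mu)g=(\beta uJ_u+\gamma vJ_v)g.$$
The density $J_ug$ satisfies the same identity with $\beta+1$ in place of $\beta$. Differentiate the first identity two and three times at $x$, and the second three times:
$$-2g'(x)=\beta u^2U+\gamma v^2V, \tag{14}$$
$$yT=\beta uU+\gamma vV, \tag{15}$$
$$(y-3u)U=(\beta+1)uW_0+\gamma vW. \tag{16}$$

Substitute $f=(1+uD)(1+vD)g$ into (7), with $\sigma=\varepsilon=0$ and $u^2+mv^2=2$. This gives
$$uv(z+\mu)g''+(1+(u+v)z)g'+zg=0 .$$
At $x$ it shows that $g'(x)\ne0$, since $xg(x)>0$. So $U$ and $V$ are not both zero. The equation and its derivative at $x$ together give $uvyT=-(x-1/x)g'(x)$. By (14) and (15),
$$\frac{x^2-1}{2x}=\frac{v\cdot\beta u^2U+u\cdot\gamma v^2V}{\beta u^2U+\gamma v^2V},$$
which lies between $u$ and $v$. Thus $x\le v+\sqrt{1+v^2}$ for positive weights, and $x<1$ for negative weights.

Relations (12), (15), (16) and the formula for $L$ are unchanged when $u,v,y$ all change sign. We now replace these three numbers by their absolute values. Then $0<u<v$ and
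$$y=\tfrac12(u+mv)\pm x>0,$$
where the sign is that of the original weights.

Put $\rho=(y-3u)/(\gamma v)$. For either sign, $y\le u/2+\gamma v+\sqrt{1+v^2}$. Since $1+v^2=u^2/2+\gamma v^2$, we get
$$\rho<1+\gamma^{-1/2}\le1+\sqrt{2/3}. \tag{17}$$
By (13) and (16),
$$W>0\ \Rightarrow\ W\le\rho U. \tag{18}$$

**Case 1: $V>U$.** By (12), $W>V>U\ge0$. So (18) gives $U>0$ and $\rho>1$. Since $\rho<2$, we have $y=\rho\gamma v+3u\ge\rho(\gamma v+\beta u)$. Thus $T\le V/\rho$ by (15). Using (18) and then (17),
$$3L-T\ge3(1-\rho)U+(3-1/\rho)V>\frac{2-3(\rho-1)^2}{\rho}\,U>0 .$$

In the remaining cases $U\ge V$, and so $L\ge U>0$.

**Case 2: the weights are positive, or $m\ge7$.** We have
$$3y-\beta u-\gamma v=(m-1)v\pm3x>0 .$$
For the minus sign, use $x<1$ and $(m-1)v>(m-1)\sqrt{2/(m+1)}\ge3$. Now (15) gives $T<3U\le3L$.

**Case 3: $m\le6$ and $W>0$.** By (18), $y>3u$. Also $N\le11/2$. By (12), (15) and (18),
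$$yT=NuU+\gamma(v-u)W\le(y+(N-3)u)U<2yU .$$
So $T<3L$.

**Case 4: $W\le0$.** Here $L\ge U+V$ and $V/U\le u/v$. Since $\gamma v>\beta u$,
$$\frac{yT}{L}\le\frac{\beta uU+\gamma vV}{U+V}\le\frac{Nuv}{u+v}. \tag{19}$$

Let $\mathbb E^*$ denote expectation after tilting the law of $\theta$ in (5) by $e^{-y\theta}$. The condition $g''(x)=0$ reads $\mathbb E^*(N-1-y\theta)^2=N-1$. Hence
$$y\,\mathbb E^*\theta\ge N-1-\sqrt{N-1}.$$
The tilt is decreasing in $\theta$, so
$$\mathbb E^*\theta\le\mathbb E\theta=\frac{\beta/u+\gamma/v}N\le\frac{\gamma(u+v)}{Nuv}.$$
With $s=\sqrt{N-1}\ge\sqrt2$, we have $3(s^2-s)-\gamma=2s^2-3s+\frac12>0$. Therefore $3y>Nuv/(u+v)$, and (19) gives $T<3L$.

Every case contradicts (13). Theorem 2 is proved. ∎

## 4. Proof of Theorem 1(3)

Let $\tau_m(c)=\mathbb P(C_m>c/\sqrt2)$. The density of $C_m$ has logarithmic derivative $-(x+v)/(1+vx)$, where $v=\sqrt{2/m}$. For $x>1$ this is strictly decreasing in $m$. So for $m>l$ the density ratio, and hence the tail ratio $\tau_m/\tau_l$, is strictly decreasing for $c\ge\sqrt2$.

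With $t_m=m+c\sqrt m$ and $\bar\Phi$ the normal tail,
$$\tau_1=2\bar\Phi(\sqrt{t_1}),\qquad \tau_2=e^{-t_2/2},$$
$$\tau_3=2\bar\Phi(\sqrt{t_3})+\sqrt{2t_3/\pi}\,e^{-t_3/2},\qquad \tau_4=(1+t_4/2)e^{-t_4/2}.$$
These formulas give the following rounded values.

| $c$ | $\tau_1$ | $\tau_2$ | $\tau_3$ | $\tau_4$ |
|---|---|---|---|---|
| $1.92^2-1=2.6864$ | 0.05486 | 0.05505 | 0.0538 | 0.0524 |
| $1.93^2-1=2.7249$ | 0.05361 | 0.05357 | | |

So $\tau_1$ and $\tau_2$ cross exactly once on $[\sqrt2,\infty)$, at a point $c_*\in(2.6864,2.7249)$. In particular $\alpha_*>0.0536$.

For $c\ge2.6864$, the bound on $m$ in Theorem 2(a) is below 5, because $16c^2/(c^2-2)^2<5$. On the same range, $\tau_3,\tau_4<\tau_2$ by the table and monotonicity. Hence $M=\tau_1$ on $[c_*,\infty)$. On $[\sqrt2,c_*)$ we have $M\ge\tau_2>\tau_1$. This proves part 3. ∎

## 5. The remaining parts of Theorem 1

**Lemma 4.** Under (3), $\mathbb E\,a(X,X')b(Y,Y')=\mathcal V^2(X,Y)$. In particular $\|a\|_2=\mathcal V(X)\in(0,\infty)$, and likewise for $b$.

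*Proof.* Define $k_\delta$ like $k$, with $|x|$ replaced by the subadditive function $(1-e^{-\delta|x|})/\delta$. Then $0\le k_\delta\le2\min(|x|,|x'|)$. So $\Pi k_\delta\to a$ in $L^2$ as $\delta\downarrow0$, and the same holds for $Y$.

Moreover, $\Pi k_\delta$ is the double centring of
$$\delta^{-1}e^{-\delta|x-x'|}=\int\frac{e^{i\langle t,x-x'\rangle}\,dt}{\kappa_p(\delta^2+|t|^2)^{(p+1)/2}} .$$
By Fubini's theorem, the expected product of the two centred kernels is the integral defining $\mathcal V^2(X,Y)$, with $|t|^2,|s|^2$ replaced by $\delta^2+|t|^2,\delta^2+|s|^2$. Monotone convergence gives the identity. Positivity holds because a nonconstant variable is not independent of itself. ∎

Let $\zeta_i$ be i.i.d., and let $H=\Pi H$ be a symmetric square-integrable kernel with eigenvalues $w_j$. Put $Q_n(H)=n^{-1}\sum_{i\ne j}H(\zeta_i,\zeta_j)$. Let $I(H)$ be the double Wiener–Itô integral of $H$, which has the law of $\sum w_j(Z_j^2-1)$. Both are linear in $H$, with $L^2$ norm at most $\sqrt2\|H\|_2$.

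The next lemma is a known type of invariance principle; compare [10].

**Lemma 5.** If $|H|\le K$ and $\psi$ has three bounded derivatives, then
$$|\mathbb E\psi(Q_n(H))-\mathbb E\psi(I(H))|\le C_\psi(K+K^3)n^{-1/2}.$$

*Proof.* Conditioning on finite partitions preserves the hypotheses and approximates $H$ in $L^2$. So assume that $\zeta_1$ takes finitely many values. Then $H(z,z')=\langle A\phi(z),\phi(z')\rangle$, where $A=\mathrm{diag}(w_j)$ and $\phi(\zeta_1)$ is centred with identity covariance.

Replace the vectors $\phi(\zeta_i)$ one at a time by standard normal vectors, and call the current vectors $\Psi_j$. The statistic is affine in $\Psi_i$, with linear part
$$\Delta=\frac2n\sum_{j\ne i}\langle A\Psi_i,\Psi_j\rangle .$$
Given $\Psi_i$, the summands are independent and centred. Each has fourth moment at most $9K^4$, since $|H|\le K$, $|A\phi(z)|\le K$ and $\sum w_j^2\le K^2$. So $\mathbb E\Delta^4\le CK^4n^{-2}$.

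The Taylor terms of order at most two have the same expectation before and after a replacement. Each replacement therefore costs at most $C_\psi K^3n^{-3/2}$. The final Gaussian statistic is
$$\sum_jw_j\Big[\Big(n^{-1/2}\sum_i\Psi_{ij}\Big)^2-n^{-1}\sum_i\Psi_{ij}^2\Big].$$
It lies within $K\sqrt{2/n}$ of a copy of $I(H)$ in $L^2$. ∎

**Reduction of the statistic.** Rescale $X$ and $Y$ so that $\|a\|_2=\|b\|_2=1$. This does not change $\mathcal R_n^*$.

Direct substitution shows that (2) vanishes when either array has off-diagonal entries $e_i+e_j$. So $\Omega_n$ may be computed from $a_{ij}=a(X_i,X_j)$ and $b_{ij}=b(Y_i,Y_j)$, $i\ne j$.

The variables $a_{ij}$, $i<j$, are orthonormal. Hence $\mathbb Ea_{i\cdot}^2=n-1$, $\mathbb Ea_{i\cdot}a_{j\cdot}=1$ for $i\ne j$, and $\mathbb Ea_{\cdot\cdot}^2=2n(n-1)$. By Cauchy–Schwarz, for any joint law,
$$\Omega_n(X,Y)=\frac1{n(n-1)}\sum_{i\ne j}a_{ij}b_{ij}+O_{L^1}(n^{-1}). \tag{20}$$
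Under independence, $\mathbb E(\sum_ia_{i\cdot}b_{i\cdot})^2=n^2(n-1)$. With $\zeta_i=(X_i,Y_i)$ and $H=ab$, this gives
$$n\Omega_n(X,Y)=Q_n(H)+O_{L^2}(n^{-1/2}). \tag{21}$$
The constants in (20) and (21) are absolute.

**Part 5.** By (20), Lemma 4 and the law of large numbers for U-statistics, $\mathcal R_n^*\to\mathcal V^2(X,Y)$ in probability in this normalisation. The limit is positive under dependence.

**Parts 1 and 4.** Take any sequence of laws in $\mathcal P$, one for each $n$.

By (20), $\Omega_n(X,X)\to1$ in probability. To check this, truncate $a^2$ at $K$. The average of the bounded part has variance $O(K^2/n)$, and the remainder has uniformly small mean. Likewise $\Omega_n(Y,Y)\to1$.

By independence, the variables $H^2=a^2b^2$ are uniformly integrable. So the kernels $\Pi(H\mathbf 1_{|H|\le K})$, which are bounded by $4K$, approximate $H$ in $L^2$ uniformly over $\mathcal P$. Lemma 5 gives $\mathbb E\psi(Q_n(H))-\mathbb E\psi(I(H))\to0$.

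The kernel $H$ is positive semidefinite with $\|H\|_2=1$. Hence the law of $I(H)/\sqrt2$ lies in $\mathcal S_+$. By compactness and (21), every subsequence has a further subsequence along which $n\mathcal R_n^*\Rightarrow\sqrt2S$ for some $S\in\mathcal S_+$. Theorem 2 gives $\mathbb P(\sqrt2S>c)\le M(c)$, which proves part 4.

A single law is a uniformly integrable family, and then the whole sequence converges to $I(H)$. Also, $M(c)\le\alpha$ if and only if $c\ge c_\alpha$, and $c_\alpha\ge0$ for $\alpha\le1/2$. This proves part 1.

**Part 2.** It suffices to treat $p=q=1$. Let $Y$ take two values, so that $b$ has rank one.

Fix $m$ and $0<\delta<1$. Let $X$ take the values $0=s_0<\dots<s_m$, with $s_j-s_{j-1}=\delta^{-j}$ and $\mathbb P(X\ge s_j)=\delta^j$. On $[0,\infty)$ we have $k(x,x')=2\min(x,x')$. So, before rescaling,
$$a=2\sum_{j=1}^me_j\otimes e_j,\qquad e_j(x)=\delta^{-j/2}(\mathbf 1_{x\ge s_j}-\delta^j).$$
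For $j\le l$, $\mathbb Ee_je_l=\delta^{(l-j)/2}(1-\delta^j)$. This Gram matrix tends to the identity as $\delta\to0$. The null limit law of $n\mathcal R_n^*$ therefore tends to that of $\sqrt2C_m$. Taking the supremum over $m$ completes the proof of Theorem 1. ∎

## 6. The moment exponent cannot be lowered

**Proposition 6.** There are independent real $X,Y$, with finite moments of every order in $(0,1)$, such that $\limsup_n\mathbb P(n\mathcal R_n^*>c_{0.05})>0.055$.

*Proof.* Put $p_j=2^{-4^j}$ and $s_j=j!/p_j$ for $j\ge1$. Let $X$ and $Y$ each take the value $s_j$ with probability $p_j$, and $0$ otherwise. The stated moments are finite.

Take $n=\lfloor2.9/p_j^2\rfloor$ and let $j\to\infty$. With probability tending to one, no observation exceeds $s_j$. So we may replace $X,Y$ by their minima with $s_j$.

Expand $a$ as in the proof of part 2. Its $l$-th rank-one term has norm asymptotic to $2\,l!$, so the last term dominates. The normalised kernel is thus $e\otimes e+o_{L^2}(1)$, where $e$ is the standardised indicator of the value $s_j$. Since $np_j\to\infty$, (20) shows that both factors in the denominator of $\mathcal R_n^*$ tend to 1.

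Let $\nu_n$ count the indices with $X_i=Y_i=s_j$. It converges in law to a Poisson variable of mean $2.9$. By (21),
$$n\mathcal R_n^*=\frac{\big(\sum_ie(X_i)e(Y_i)\big)^2-\sum_ie(X_i)^2e(Y_i)^2}{n}+o_{\mathbb P}(1)=\frac{(\nu_n-2.9)^2-\nu_n}{2.9}+o_{\mathbb P}(1).$$
On $\{\nu_n=0\}$ the main term is $2.9>c_{0.05}=2.841\ldots$. This event has limiting probability $e^{-2.9}>0.055$. ∎

## References

1. G. J. Székely, M. L. Rizzo, N. K. Bakirov, Measuring and testing dependence by correlation of distances, *Ann. Statist.* 35 (2007), 2769–2794.
2. G. J. Székely, N. K. Bakirov, Extremal probabilities for Gaussian quadratic forms, *Probab. Theory Related Fields* 126 (2003), 184–202.
3. G. Berschneider, B. Böttcher, On complex Gaussian random fields, Gaussian quadratic forms and sample distance multivariance, arXiv:1808.07280.
4. C. Shen, S. Panda, J. T. Vogelstein, The chi-square test of distance correlation, *J. Comput. Graph. Statist.* 31 (2022); arXiv:1912.12150.
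5. G. J. Székely, M. L. Rizzo, Partial distance correlation with methods for dissimilarities, *Ann. Statist.* 42 (2014), 2382–2412.
6. E. Hallman, Extremal bounds for Gaussian trace estimation, arXiv:2411.15454.
7. S. Janson, On distance covariance in metric and Hilbert spaces, arXiv:1910.13358.
8. D. Edelmann, Approximating the null distribution of generalized distance covariance, arXiv:2608.23793.
9. M. Kwaśnicki, A new class of bell-shaped functions, *Trans. Amer. Math. Soc.* 373 (2020); arXiv:1710.11023.
10. K. H. Huang, X. Liu, A. B. Duncan, A. Gandy, A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing, COLT 2023; arXiv:2302.05686.
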